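\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Damped wave systems with derivative nonlinearities]{Critical curve in all dimensions for damped wave systems with nonlinearities of derivative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the weakly coupled system of damped wave equations with nonlinearities $|v_t|^p$ and $|u_t|^q$ in $\R^n$. Small data were expected to give global solutions for all $p,q>1$. In the standard uniqueness class, we show that this is true exactly when $n\le3$, and that in every dimension the critical curve is
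\[
\min\{p,q\}+\frac1{\max\{p,q,3\}-1}=\frac{n-1}2 .
\]
When the left side is larger, small data give global solutions. When it is smaller and $\min\{p,q\}$ is not an even integer, generic smooth compactly supported data, however small, have no solution in this class on any time interval. We also obtain the critical exponent of the single equation with nonlinearity $|u_t|^p$ in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
u_{tt}-\Delta u+u_t=|v_t|^p, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+v_t=|u_t|^q, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
\end{cases}
\end{equation}
with $p,q>1$, and of its diagonal case
\begin{equation}\label{single}
u_{tt}-\Delta u+u_t=|u_t|^p,\qquad (u,u_t)(0,x)=(u_0,u_1)(x).
\end{equation}

For power nonlinearities, the known thresholds come from the diffusive decay found by Matsumura \cite{Ma}. The critical exponent for $|u|^p$ is $1+2/n$ \cite{TY,Zh}. The critical curve for the pair $(|v|^p,|u|^q)$ is $(\max\{p,q\}+1)/(pq-1)=n/2$ \cite{SW,NW}. Duong, Dao and Ikeda \cite{DDI} showed that for the pair $(|v|^p,|u_t|^q)$ it moves to $pq=1+2/n$ when $n=1,2$. In \cite[Remark 4.2]{DDI} they proposed \eqref{sys}, and expected small data global existence for all $p,q>1$.

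The results on \eqref{single} support this expectation. Matsumura \cite{Ma} treated $p>1$ for $n=1$, and sufficiently smooth nonlinearities of order $p\ge2$ for $n\ge2$. Duong and Dao \cite{DD} proved global existence for $p>\max\{1,n/2\}$, and the paper \cite{DaoDI} covers all $p>1$ in planar exterior domains. We know of no nonexistence result for small smooth data.

We show that \eqref{sys} does have a critical curve once $n\ge4$, and that it is unrelated to diffusion. Here is the mechanism. Suppose that $u_t$ vanishes to first order on a piece of an incoming light cone $\{s=0\}$. Then the source $|u_t|^q$ creates a singularity $|s|^q$ in $v_t$, even if the data are smooth. If this front focuses in $d$ directions, then $v_t$ has size $\rho^{\,q-(d-1)/2}$ at distance $\rho$ from the focus. Focusing at a point ($d=n$) gives one part of the curve. Focusing along a line ($d=n-1$), with a focus that travels faster than light, gives the other.

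Two earlier ideas lie behind this. Loss of regularity at the zeros of a solution was used for heat and Schr\"odinger equations by Cazenave, Dickstein and Weissler \cite{CDW} and by Pineau and Taylor \cite{PT}. Growth by focusing, for nonlinearities depending on $u_t$, was studied by Joly, M\'etivier and Rauch \cite{JMR} and by Carles and Rauch \cite{CR}. In those two papers the high frequencies are placed in the data. Here the equation itself has to produce them.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $f\lesssim g$ means $f\le Cg$, and $f\sim g$ means $f\lesssim g\lesssim f$. We write $\Box=\partial_t^2-\Delta$ and $r=|x|$.
\item We put $U=(u,v)$ and $F(W_1,W_2)=(|W_2|^p,|W_1|^q)$, so that \eqref{sys} reads $\Box U+U_t=F(U_t)$.
\item For a closed ball $B$, $\mathcal D(B)$ is the Fr\'echet space of smooth functions supported in $B$.
\item We set
\[
\gamma:=\max\{p,q,3\}-1,\qquad \Upsilon(p,q):=\min\{p,q\}+\frac1\gamma,\qquad
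\sigma_n:=\begin{cases}n/2,&n\le3,\\ n/2-1/\gamma,&n\ge4.\end{cases}
\]
\end{itemize}

\begin{definition}\label{def}
A \emph{strong solution} of \eqref{sys} on $[0,T]$ is a distributional solution $U\in\mathcal C([0,T],H^1)\cap\mathcal C^1([0,T],L^2)$ with the given data such that
\[
\mathcal B_T(U):=\int_0^T\big(\|v_t(t)\|_{L^\infty}^{p-1}+\|u_t(t)\|_{L^\infty}^{q-1}\big)\,dt<\infty .
\]
A function $u$ is a strong solution of \eqref{single} if $(u,u)$ is one of \eqref{sys} with $q=p$.
\end{definition}

The condition says that the coefficients of the linearized equation belong to $L^1_tL^\infty_x$. By the local energy inequality and Gronwall's lemma, two strong solutions agree in any backward light cone on whose base their data agree. We call this \emph{local uniqueness}. The Sobolev solutions of \cite{DD} are strong, and so is every energy solution with bounded time derivative.

\medskip
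\noindent\textbf{Main results.}

\begin{theorem}[\textbf{Global existence}]\label{T1}
Let $n\ge1$ and $p,q>1$ satisfy $\Upsilon(p,q)>(n-1)/2$. Fix $\sigma$ with $\sigma_n<\sigma<\min\{p,q\}+1/2$. If
\[
\e:=\|(u_0,v_0)\|_{H^{\sigma+1}}+\|(u_1,v_1)\|_{H^\sigma}
\]
is small enough, then \eqref{sys} has a unique global strong solution. It belongs to $\mathcal C([0,\infty),H^{\sigma+1})\cap\mathcal C^1([0,\infty),H^\sigma)$ and satisfies
\[
\|U_t(t)\|_{H^\sigma}+\|U_t\|_{L^\gamma([t,t+1],L^\infty)}\lesssim\e(1+t)^{-1}.
\]
\end{theorem}

\begin{theorem}[\textbf{Instantaneous blow-up}]\label{T2}
Let $p,q>1$ satisfy $\Upsilon(p,q)<(n-1)/2$, and assume that $\min\{p,q\}$ is not an even integer. Let $B\subset\R^n$ be a closed ball. Then the data for which \eqref{sys} has a strong solution on some interval $[0,T]$, $T>0$, form a meagre subset of $\mathcal D(B)^4$. In particular, every neighbourhood of $0$ contains data with no local strong solution. If $p=q$, the same holds for \eqref{single} in $\mathcal D(B)^2$.
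\end{theorem}

\begin{corollary}[\textbf{Critical exponent}]\label{C1}
Define
\[
p_c(n):=\begin{cases}1,&n\le4,\\ \frac n2-1,&5\le n\le8,\\ \frac14\big(n+1+\sqrt{(n+1)(n-7)}\big),&n\ge9.\end{cases}
\]
If $p>p_c(n)$, then \eqref{single} has a global strong solution for all small data in $H^{\sigma+1}\times H^\sigma$, with $\sigma$ as in Theorem \ref{T1}. If $1<p<p_c(n)$ and $p$ is not an even integer, there are arbitrarily small $\mathcal C_0^\infty$ data with no local strong solution.
\end{corollary}

The corollary follows because $\Upsilon(p,p)$ is increasing, exceeds $3/2$, and equals $(n-1)/2$ at $p=p_c(n)$ when $n\ge5$. By uniqueness, equal data in Theorem \ref{T1} give $u=v$ when $p=q$.

\begin{remark}
For $n\le3$, Theorem \ref{T1} covers all $p,q>1$. For every $n\ge4$, Theorem \ref{T2} applies when $q$ is near $1$ and $p$ is large. So the expectation of \cite{DDI} holds for strong solutions exactly when $n\le3$. For $n=4$ and $q\le p$ the critical curve is $(p-1)(3-2q)=2$, and blow-up occurs for \emph{large} $p$. For \eqref{single}, the lower bounds on $p$ compare as follows.
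\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
\text{sufficient, by \cite{DD}}&1&1&3/2&2&5/2&3&7/2&4\\
p_c(n)&1&1&1&1&3/2&2&5/2&3
\end{array}
\]
\end{remark}

\noindent\textbf{Organization.} Section \ref{S2} proves Theorem \ref{T1} and Section \ref{S3} proves Theorem \ref{T2}. Section \ref{S4} lists what remains open. The Appendix proves the composition estimates.

\section{Global existence of small data solutions}\label{S2}

\subsection{Idea of the approach}
The time derivative of a linear damped wave decays like $(1+t)^{-1}$ in $L^2$. This is enough for every power larger than one, so the only difficulty is regularity. The argument of \cite{DD} needs $n/2<\sigma<p$. We relax the upper bound by Proposition \ref{A1} and the lower bound by a Strichartz estimate. As in \cite{DDI,DD}, the contraction takes place in a weaker norm.

Let $I_j=[j,j+1]$ for $j=0,1,2,\dots$

\begin{lemma}[Linear estimates]\label{lin}
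Let $\sigma\ge0$ and $\Box\phi+\phi_t=f$, with data $(\phi_0,\phi_1)$. Then
\[
\|\phi_t\|_{L^\infty(I_j,H^\sigma)}+\|\Delta\phi\|_{L^\infty(I_j,H^{\sigma-1})}
\lesssim\frac{\|\phi_0\|_{H^{\sigma+1}}+\|\phi_1\|_{H^\sigma}}{1+j}+\sum_{i=0}^j\frac{\|f\|_{L^1(I_i,H^\sigma)}}{1+j-i}.
\]
If $\sigma>\sigma_n$, the right side also bounds $\|\phi_t\|_{L^\gamma(I_j,L^\infty)}$.
\end{lemma}

\begin{proof}
Let $K(t,\xi)$ solve $K_{tt}+K_t+|\xi|^2K=0$ with $K(0)=0$ and $K_t(0)=1$. The explicit formula gives
\[
|K_t|+\frac{|\xi|^2}{1+|\xi|}|K|\lesssim|\xi|^2e^{-|\xi|^2t}\mathbf 1_{\{|\xi|\le1/4\}}+e^{-ct}\lesssim(1+t)^{-1}.
\]
For $f=0$ we have $\widehat\phi=(K+K_t)\widehat\phi_0+K\widehat\phi_1$ and $\widehat\phi_t=-|\xi|^2K\widehat\phi_0+K_t\widehat\phi_1$. Duhamel's formula yields the first claim.

For $n\le3$ the second claim is Sobolev's embedding. For $n\ge4$ and $\gamma\ge2$ we use the Strichartz estimate \cite{KT}
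\[
\|e^{\pm it|\nabla|}g\|_{L^\gamma([0,1],L^\infty)}\lesssim\|g\|_{H^\sigma},\qquad\sigma>\frac n2-\frac1\gamma .
\]
On $I_j$ we regard $\phi$ as a solution of $\Box\phi=f-\phi_t$. Then $\|\phi_t\|_{L^\gamma(I_j,L^\infty)}$ is bounded by a constant times
\[
\|\phi_t(j)\|_{H^\sigma}+\|\Delta\phi(j)\|_{H^{\sigma-1}}+\|f-\phi_t\|_{L^1(I_j,H^\sigma)},
\]
and the first claim applies.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Put $m=\min\{p,q\}$ and
\[
\|W\|_X=\sup_j(1+j)\big(\|W\|_{L^\infty(I_j,H^\sigma)}+\|W\|_{L^\gamma(I_j,L^\infty)}\big),\qquad
\|W\|_Y=\sup_j(1+j)\|W\|_{L^\infty(I_j,L^2)}.
\]
By Fatou's lemma, the ball $X_M=\{\|W\|_X\le M\}$ is complete for the metric of $Y$. Let $\mathcal N[W]=U_t$, where $U$ solves $\Box U+U_t=F(W)$ with the given data.

Let $M\le1$ and $W,\overline W\in X_M$. Since $p-1,q-1\le\gamma$, Proposition \ref{A1} and H\"older's inequality in time give
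\begin{align*}
\|F(W)\|_{L^1(I_j,H^\sigma)}&\lesssim M^m(1+j)^{-m},\\
\|F(W)-F(\overline W)\|_{L^1(I_j,L^2)}&\lesssim M^{m-1}(1+j)^{-m}\|W-\overline W\|_Y .
\end{align*}
Because $m>1$, we have $\sum_{i\le j}(1+j-i)^{-1}(1+i)^{-m}\lesssim(1+j)^{-1}$. Lemma \ref{lin} therefore yields
\[
\|\mathcal N[W]\|_X\le C\e+CM^m,\qquad\|\mathcal N[W]-\mathcal N[\overline W]\|_Y\le CM^{m-1}\|W-\overline W\|_Y .
\]
For $M=2C\e$ and small $\e$, the map $\mathcal N$ is a contraction of $X_M$. Its fixed point gives a global strong solution with the stated decay. Continuity in time follows from $F(U_t)\in L^1_{\rm loc}([0,\infty),H^\sigma)$. Uniqueness was noted after Definition \ref{def}. \qed

\section{Blow-up results}\label{S3}

\subsection{Preliminaries}
By symmetry we assume $q\le p$, so $q$ is not an even integer. If $U$ solves \eqref{sys} and $\mu>0$, then $\mu^{-1}U(\mu t,x_0+\mu x)$ solves
\begin{equation}\label{mu}
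\Box U+\mu U_t=\mu F(U_t).
\end{equation}
Until the end of Section \ref{S33} we study radial solutions of \eqref{mu} in $\R^d$, under the assumption
\[
\kappa:=\nu-q>0,\qquad\text{where }\nu:=\frac{d-1}2 .
\]
The data will have size $\e$, and the singularity will have size
\[
\Lambda:=\mu\e^q .
\]
With a constant $\delta>0$ fixed below, set
\[
K_\rho=\{0\le t\le1-\rho,\ |x|\le1+\delta-t\},
\]
and let $K(t)$ be the slice of this cone at time $t$. A \emph{strong solution in $K_\rho$} is a finite energy solution in $K_\rho$ for which the integral of Definition \ref{def}, taken with the norms of $L^\infty(K(t))$, is finite. By local uniqueness it is radial if its data are.

We use the null coordinates $s=1-t-r$ and $y=1+t-r$. For radial $U$ put $W=U_t$ and $A=U_t+U_r$. Away from $r=0$, the equation $\Box U+\mu U_t=f$ is equivalent to
\begin{equation}\label{null}
\partial_yA=\tfrac12G,\qquad\partial_sW=\tfrac12\partial_sA-\tfrac14G,\qquad G=\frac{2\nu}r(A-W)-\mu W+f .
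\end{equation}

\subsection{Smooth data with a characteristic zero set}
We need $U_t$ to vanish exactly on a piece of the cone $\{s=0\}$, for the nonlinear solution. We prescribe this as a boundary condition and then check that the resulting Cauchy data are smooth.

\begin{proposition}\label{P1}
There are constants $\ell,\delta,t_0,\mu_0>0$ and radial solutions $\phi^\mu$ of $\Box\phi+\mu\phi_t=0$, for $0\le\mu\le\mu_0$, which are smooth in $(\mu,t,x)$ and have data supported in $\{|x|\le2\}$. For small $\e$ and $0<\mu\le\mu_0$ there are also smooth radial data $\Phi=\Phi^{\e,\mu}$ supported in $\{|x|\le2\}$. With $w^\mu=\phi^\mu_t$ and $\Gamma=[\ell,3\ell/2]$, they have the following properties, uniformly in $\e$ and $\mu$.
\begin{itemize}
\item[(a)] $w^0(t,1-t)\neq0$ for a.e. $t\in[0,1]\setminus\Gamma$, and $\partial_rw^0(t,1-t)\ne0$ for $t\in\Gamma$.
\item[(b)] $\Phi$ differs from the data of $\e(\phi^\mu,\phi^\mu)$ by $O(\Lambda)$ in every $\mathcal C^k$.
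\item[(c)] On $\{|t|\le t_0,\ |x|\le1+5\delta\}$, system \eqref{mu} has a smooth solution $V$ with data $\Phi$, of size $O(\e)$ in every $\mathcal C^k$.
\item[(d)] Every strong solution in $K_\rho$, $\rho\le1/2$, with data $\Phi$ satisfies $U_t(t,1-t)=0$ for $t\in\Gamma$.
\end{itemize}
If $p=q$, the two components of $\Phi$ and of $V$ are equal.
\end{proposition}

\begin{proof}
\textbf{Step 1: the linear solution.}
Let $\varphi$ solve $\Box\varphi+\mu\varphi_t=0$ with data $(0,1+\ell-r^2)$. It is a polynomial in $r^2$ whose coefficients are smooth in $(\mu,t)$. For $\mu=0$ we have $\varphi_t=1+\ell-r^2-dt^2$ and $\partial_s\varphi_t=r+dt$. Choose $\ell$, and then $\mu_0$, small. On the square $Q=\{|s|,|y|\le5\ell\}$ we then have $\partial_s\varphi_t\ge3/4$. Also $0<\varphi_t\lesssim\ell$ for $s=0$ and $0\le y\le5\ell$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ outside $(\ell,4\ell)$, and zero exactly on $[2\ell,3\ell]$. Near that interval let it equal $\exp(-1/\operatorname{dist}(y,[2\ell,3\ell]))$. Put $g(y)=\chi(y)\varphi_t|_{s=0}$. For $0\le y\le3\ell$ and every $\vartheta>0$, each derivative of $g$ in $(y,\mu)$ is $O(g^{1-\vartheta})$.

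Solve \eqref{null} with $f=0$ on $Q$, with $A=0$ on $\{y=4\ell\}$ and $W=g-\varphi_t$ on $\{s=0\}$. In the unknowns $A$ and $2W-A$ this is a linear Volterra system with smooth coefficients. It gives a smooth solution $\psi$ that vanishes for $y\ge4\ell$, and we extend $\psi$ by zero to all such $y$. The estimates for $A,W,\partial_sA,\partial_sW$ involve only the supremum of the boundary value, so these functions are $O(\ell)$. Hence, if $\ell$ is small,
\begin{equation}\label{slope}
\partial_s(\varphi+\psi)_t\ge\tfrac12\ \text{ on }Q,\qquad(\varphi+\psi)_t=g\ \text{ on }Q\cap\{s=0\}.
\end{equation}

Cut off the data of $\varphi+\psi$ between $r=1+\ell/2$ and $r=1+\ell$, and let $\phi^\mu$ be the linear solution with these data. It equals $\varphi+\psi$ for $t\ge0$ and $r\le1+\ell/2-t$. Thus
\[
w^0(t,1-t)=\chi(2t)\big(\ell+2t-(d+1)t^2\big).
\]
On $\Gamma$ we have $\partial_yw^0=0$, so $\partial_rw^0=-\partial_sw^0\le-1/2$. This proves (a).

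By \eqref{slope}, $w^\mu(0,r)\ge g(1-r)+(1-r)/2>0$ for $1-4\ell\le r\le1$. For smaller $r$ it equals $1+\ell-r^2$. So there are $c>0$ and $\delta\le\ell/12$ with
\begin{equation}\label{pos}
w^\mu(0,r)\ge2c\qquad\text{for }r\le1+6\delta .
\end{equation}

\textbf{Step 2: the nonlinear characteristic problem.}
When $W\ge0$, the function $U/\e$ satisfies \eqref{null} with
\[
f=(\lambda_1W_2^p,\lambda_2W_1^q),\qquad\lambda=(\mu\e^{p-1},\mu\e^{q-1}).
\]
We treat $\lambda$ as a free small parameter and solve this system on $Q'=[0,3\ell]^2$. Both components of $W$ are to equal $g$ on $\{s=0\}$. Both components of $A$ are to equal $(\partial_t+\partial_r)(\varphi+\psi)$ on $\{y=0\}$. For $\lambda=0$, both components of the solution are given by $\varphi+\psi$.

Write each component of $W$ as $g(y)+\int_0^s\omega$. We claim that for every $\beta>0$ the map
\[
(y,\mu,\omega)\longmapsto\Big(g(y)+\int_0^s\omega\Big)^\beta\in\mathcal C([0,3\ell])
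\]
is $\mathcal C^\infty$ for $\omega\in\mathcal C([0,3\ell])$ with $\omega>1/4$. Indeed, here $W\ge g+s/4$. A derivative of any order is a sum of terms of the form $W^{\beta-j}$ times $j$ factors. Each factor is a derivative of $g$ or the integral from $0$ to $s$ of a variation of $\omega$, so it is $O(W^{1-\vartheta})$. Consequently all derivatives of $(W+\iota)^\beta$ converge locally uniformly as $\iota\downarrow0$, which proves the claim. Since $\partial_sW^\beta=\beta W^{\beta-1}\omega$, the same map is smooth into $\mathcal C^1([0,3\ell])$ when $\beta>1$.

Given $y$ and $A\in\mathcal C^1([0,3\ell])^2$, the second equation in \eqref{null} reads $\omega=\frac12\partial_sA-\frac14G$. For $\lambda=0$ this is a linear Volterra equation for $\omega$. By the implicit function theorem and \eqref{slope}, it determines $\omega$ as a smooth function of $(y,A,\mu,\lambda)$ near the solution for $\lambda=0$. The first equation in \eqref{null} is then an ordinary differential equation in $\mathcal C^1([0,3\ell])^2$ with a smooth right side.

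By smooth dependence on parameters, there is a solution on $Q'$ for small $\lambda$. All its $y$-derivatives differ from those for $\lambda=0$ by $O(|\lambda|)$ in $\mathcal C^1_s$.

On $Q''=Q'\cap(\{y\le\ell\}\cup\{s\ge\ell/2\})$ both components of $W$ are bounded below, so $f$ is a smooth function of $W$ there. With each point $(s,y)$, the set $Q''$ contains the segment from $(s,0)$ to $(s,y)$. The second equation in \eqref{null} expresses $\partial_s^kW$ through $\partial_s^kA$ and derivatives of lower order. The first equation then becomes a linear differential equation in $y$ for $\partial_s^kA$. By induction on $k$, the solution is smooth on $Q''$, and there it differs from the solution for $\lambda=0$ by $O(|\lambda|)$ in every $\mathcal C^k$.

\textbf{Step 3: the data.}
The diagonal $s=y$ of $Q'$ lies in $Q''$. It is the segment $\{t=0,\ 1-3\ell\le r\le1\}$. On it, the pair $(U_t,U_r)=\e(W,A-W)$ is smooth, and it differs from that of $\e(\phi^\mu,\phi^\mu)$ by $O(\e|\lambda|)=O(\Lambda)$ in every $\mathcal C^k$.

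Extend this difference by Seeley's operator \cite{Se}, with support in $(1/2,3/2)$. Integrate the $U_r$ part from $r=0$, and cut off the result between $r=3/2$ and $r=2$. Adding the data of $\e(\phi^\mu,\phi^\mu)$, we obtain $\Phi$ and (b).

For $t\in\Gamma$ and $|x|=1-t$, the backward light cone of $(t,x)$ lies in $\{0\le s\le y\le3\ell\}$. There Step 2 gives a $\mathcal C^2$ solution with data $\Phi$, and $g(2t)=0$. Local uniqueness gives (d).

By \eqref{pos} and (b), both components of $U_t/\e$ are at least $c$ for $t=0$ and $r\le1+6\delta$. In the equation for $U/\e$, replace the powers by smooth functions that vanish at $0$ and agree with the powers on $[c/2,\infty)$. Classical local theory gives a solution on a fixed time interval, bounded in every $\mathcal C^k$. For small $t_0$ its time derivative stays above $c/2$ on the set in (c). This proves (c). The construction is symmetric in the two components when $p=q$.
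\end{proof}

\subsection{Focusing of the singularity}\label{S33}
The next proposition shows that $v_t$ nearly reaches the predicted size $\Lambda\rho^{-\kappa}$ at distance $\rho$ from the vertex of the cone.

\begin{proposition}\label{P2}
Fix $\zeta\in(0,1/2)$ and $C_0>0$. Put $S=\Lambda\rho^{-\kappa}$ and assume
\begin{equation}\label{par}
\mu\le\e^\zeta,\qquad\e^{1/\zeta}\le\rho\le\e^\zeta,\qquad S\ge1,\qquad\mu\rho S^{q-1}\le\e^\zeta .
\end{equation}
Let $U$ be a strong solution of \eqref{mu} in $K_\rho$ with data $\Phi^{\e,\mu}$ such that
\begin{equation}\label{bkm}
\mu\int_0^{1-\rho}\big(\|v_t\|^{p-1}_{L^\infty(K(t))}+\|u_t\|^{q-1}_{L^\infty(K(t))}\big)\,dt\le C_0 .
\end{equation}
If $\e$ is small, depending on $\zeta$ and $C_0$, then $\|v_t\|_{L^\infty(K(t))}\ge\e^\zeta S$ on a subset of $I=[1-2\rho,1-\rho]$ of measure at least $\e^\zeta\rho$.
\end{proposition}

\begin{proof}
Fix $\tau>0$ with $\tau\le\zeta/(4q)$ and $\tau\le(q-1)/(2\nu)$, and put $h=\e^\tau\rho$. Then fix $\eta>0$ so small that $\alpha:=q-\eta$ is larger than $1$ and not an integer, and that
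\begin{equation}\label{loss}
h^{-q\eta}\le\e^{-\tau/2}.
\end{equation}
This is possible because $h\ge\e^{\tau+1/\zeta}$. Set $\sigma=\alpha+1/2$, so that $\sigma<q+1/2<d/2$. Throughout, $R=1-t$. The symbol $o(1)$ refers to an arbitrary sequence of admissible parameters and solutions with $\e\to0$.

\textbf{Step 1: regularity just below the threshold.}
Let $Z=U-\e(\phi^\mu,\phi^\mu)$. Let $\mathcal E(t)$ be dilates of Stein's extension operator \cite{St} for the balls $K(t)$. They are uniformly bounded on $L^2$, $H^\sigma$ and $L^\infty$. Solve
\[
\Box\widetilde Z+\mu\widetilde Z_t=\mu F\big(\e(w^\mu,w^\mu)+\mathcal E(t)Z_t\big)\quad\text{in }[0,1-\rho]\times\R^d,
\]
with the data of $Z$. By finite speed of propagation, $\widetilde Z=Z$ in $K_\rho$.

We apply the energy inequality in the norm $\|\cdot\|_{\sigma,N}$ of the Appendix, which is finite on $L^2$. Propositions \ref{A2} and \ref{P1}(b) give, uniformly in $N$,
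\[
\|\nabla_{t,x}\widetilde Z(t)\|_{\sigma,N}\lesssim\Lambda+\mu\int_0^t\big(1+\|v_t\|^{p-1}_{L^\infty(K(t'))}+\|u_t\|^{q-1}_{L^\infty(K(t'))}\big)\|\widetilde Z_t(t')\|_{\sigma,N}\,dt'.
\]
Gronwall's lemma, \eqref{bkm} and $N\to\infty$ give $\|\nabla_{t,x}\widetilde Z(t)\|_{H^\sigma}\lesssim\Lambda$.

For a function $g$ of $r$, put $\|g\|_R=\|g(R\,\cdot)\|_{\mathcal C^\alpha([1-\delta,1+\delta])}$. Since $\sigma<d/2$, scaling and Sobolev's embedding give
\[
\|g(R\,\cdot)\|_{H^\sigma(\{|x|<2\})}\lesssim R^{\sigma-d/2}\|g\|_{H^\sigma(\R^d)}.
\]
On the shell $|r-R|\le\delta R$, which lies in $K(t)$, the function $Z$ is radial. The one-dimensional embedding $H^\sigma\subset\mathcal C^\alpha$ therefore yields
\begin{equation}\label{hol}
\|Z_t(t)\|_R+\|Z_r(t)\|_R\lesssim\Lambda R^{\alpha-\nu}.
\end{equation}

\textbf{Step 2: transport along the cone.}
Let $z=v-\e\phi^\mu$, $J=e^{\mu t/2}r^\nu$ and $c_\pm=\nu/r\pm\mu/2$. Define
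\[
a=J(z_t+z_r),\qquad b=J(z_t-z_r),\qquad f=\mu J|u_t|^q .
\]
A direct computation gives
\begin{equation}\label{ab}
(\partial_t-\partial_r)a=-c_+b+f,\qquad(\partial_t+\partial_r)b=c_-a+f .
\end{equation}
As $1<\alpha<q$, we have $\||g|^q\|_R\lesssim\|g\|_R^q$. So \eqref{hol} implies
\begin{equation}\label{sizes}
\|a\|_R+\|b\|_R\lesssim\Lambda R^\alpha,\qquad\|f\|_R\lesssim\Lambda R^\alpha(1+m(t)),\qquad m(t):=\mu(\Lambda R^{\alpha-\nu})^{q-1}.
\end{equation}
By \eqref{par} and \eqref{loss},
\begin{equation}\label{mint}
\int_0^{1-\rho}m\,dt\lesssim\rho^{-\eta(q-1)}|\log\rho|\,\big(\mu\Lambda^{q-1}+\mu\rho S^{q-1}\big)\lesssim\e^{\zeta/2}.
\end{equation}

Since $q$ is not an even integer, $|s|^{q-1}\operatorname{sgn}s$ is not a polynomial on $(-1,1)$. Hence there is $\Theta\in\mathcal C_0^\infty(-1,1)$, orthogonal to all polynomials of degree at most $q$, such that $\theta=\Theta'$ satisfies $\int|s|^q\theta(s)\,ds=1$. Define
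\[
\av{g}(t)=\int g(t,R-hs)\theta(s)\,ds,\qquad\av{g}_*(t)=\int g(t,R-hs)\Theta(s)\,ds .
\]
Taylor's formula gives
\begin{equation}\label{wave}
|\av g|+|\av g_*|\lesssim(h/R)^\alpha\|g\|_R .
\end{equation}
Differentiation in $t$ and integration by parts in $s$ give
\begin{equation}\label{ids}
\frac d{dt}\av g=\av{(\partial_t-\partial_r)g},\qquad
\av g=\frac h2\Big(\av{(\partial_t+\partial_r)g}_*-\frac d{dt}\av g_*\Big).
\end{equation}

Apply the second identity to $g=c_+b$, for which $(\partial_t+\partial_r)g=c_+'b+c_+c_-a+c_+f$. Apply it also to $g=b$. By \eqref{sizes}--\eqref{wave} we obtain, for $t\le1-\rho$,
\begin{equation}\label{out}
\Big|\int_0^t\av{c_+b}\,dt'\Big|+\frac1\rho\Big|\int_I\av b\,dt'\Big|\lesssim\frac h\rho\,\Lambda h^\alpha=o(\Lambda h^q).
\end{equation}
The last equality uses $h/\rho=\e^\tau$ and \eqref{loss}. By Proposition \ref{P1}(b), $\av a(0)=O(\Lambda h^{\lfloor q\rfloor+1})$. The first identity in \eqref{ids} and \eqref{ab} now give, uniformly in $t$,
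\begin{equation}\label{tr}
\av a(t)=\int_0^t\av f\,dt'+o(\Lambda h^q).
\end{equation}

\textbf{Step 3: the source term.}
By \eqref{sizes}--\eqref{wave}, the times with $R\le\e^\tau$ contribute
\[
O\big(\Lambda h^\alpha(\e^\tau+\e^{\zeta/2})\big)=o(\Lambda h^q)
\]
to the integral in \eqref{tr}.

Now let $R\ge\e^\tau$. Let $\Pi(t,\cdot)$ be the sum of $w^\mu(t,\cdot)$ and the Taylor polynomial of $\e^{-1}u_t-w^\mu$ at $r=R$ of degree $\lfloor\alpha\rfloor$. By \eqref{hol}, the coefficients of this polynomial are $O(\e^{-1}\Lambda R^{-\nu})=O(\e^{(q-1)/2})$. Hence $\Pi-w^0\to0$ in $\mathcal C^k_r([0,2])$ for every $k$, uniformly in $t$. Moreover,
\[
|u_t-\e\Pi|\lesssim\Lambda R^{-\nu}h^\alpha\lesssim\e\qquad\text{for }|r-R|\le h .
\]
It follows that
\[
\av f=\Lambda\av{J|\Pi|^q}+O(\e^{q-1}\Lambda h^\alpha)=\Lambda\av{J|\Pi|^q}+o(\Lambda h^q).
\]

Let $k=\lceil q\rceil-1$. Because $\nu>q$, the functions $J|\Pi|^q$ are bounded in $\mathcal C_r^{k,q-k}([0,2])$. Thus $h^{-q}\av{J|\Pi|^q}$ is uniformly bounded. We compute its limit for fixed $t$.
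\begin{itemize}
\item If $w^0(t,R)\ne0$, then $J|\Pi|^q$ is uniformly smooth near $r=R$, and the limit is $0$.
\item If $t\in\Gamma$, then $\Pi(t,R)=0$ by Proposition \ref{P1}(d). So $h^{-1}\Pi(t,R-hs)\to-s\,\partial_rw^0(t,R)$, and the limit is $R^\nu|\partial_rw^0(t,R)|^q$.
\end{itemize}
By Proposition \ref{P1}(a), these cases cover almost every $t$. Dominated convergence and \eqref{tr} give, uniformly for $t\in I$,
\begin{equation}\label{main}
\av a(t)=(c_*+o(1))\Lambda h^q,\qquad c_*=\int_\Gamma(1-t)^\nu|\partial_rw^0(t,1-t)|^q\,dt>0 .
\end{equation}

\textbf{Step 4: conclusion.}
Let $H(t)=\sup_{|r-R|\le h}|z_t(t,r)|$. Since $a+b=2Jz_t$, estimates \eqref{out} and \eqref{main} imply
\[
\int_IH\,dt\gtrsim\rho^{1-\nu}\Lambda h^q=\rho\,\e^{q\tau}S .
\]
On the other hand, $H\lesssim\rho^{-\eta}S\le\e^{-\tau}S$ on $I$, by \eqref{hol}. Therefore $H\gtrsim\e^{q\tau}S$ on a subset of $I$ of measure $\gtrsim\e^{(q+1)\tau}\rho$. Finally, $(q+1)\tau\le\zeta/2$, $S\ge1$ and $v_t=z_t+O(\e)$. The proposition follows.
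\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We first turn Proposition \ref{P2} into norm inflation for \eqref{sys}.

\begin{proposition}\label{P3}
Under the assumptions of Theorem \ref{T2}, for every integer $k\ge1$ there are smooth data $\Psi_k$, supported in $\{|x|<1/k\}$, with $\|\Psi_k\|_{\mathcal C^k}\le1/k$ and the following property. Every strong solution of \eqref{sys} on $[0,1/k]$ whose data equal $\Psi_k$ on $\{|x|<1/k\}$ satisfies $\mathcal B_{1/k}>k$. If $p=q$, the two components of $\Psi_k$ are equal.
\end{proposition}

\begin{proof}
We take $\mu\sim\e^\beta$ with $0<\beta\le1/(2k+2)$. After undoing the scaling that led to \eqref{mu}, data of size $O(\e)$ have $\mathcal C^k$ norm $O(\e^{1-k\beta})$, which tends to $0$. The integral $\mathcal B$ corresponds to the left side of \eqref{bkm}. In both cases below we construct the data, assume $\mathcal B_{1/k}\le k$, and reach a contradiction for small $\e$.

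\textbf{Case 1: $p>3$ (focusing at points).}
Take $d=n$. The condition $\Upsilon<(n-1)/2$ says that $\kappa(p-1)>1$. Let $\beta=1/(2k+2)$ and choose $\zeta$ so small that
\[
L:=\frac{p\beta+q(p-1)-\zeta}{\kappa(p-1)-1}\quad\text{satisfies}\quad(p+2)\zeta<\min\{\beta,L\},\quad L<1/\zeta .
\]
Let $M=\lceil\e^{-(p+2)\zeta}\rceil$. For $1\le j\le M$, put $\mu_j=\e^\beta(1+j/M)$ and define $\rho_j$ by
\[
\mu_j\rho_jS_j^{p-1}=\e^\zeta,\qquad S_j=\mu_j\e^q\rho_j^{-\kappa}.
\]
Then $\rho_j\sim\e^L$ and $S_j\ge1$. As $q\le p$, the conditions \eqref{par} hold.

Rescale $\Phi^{\e,\mu_j}$ by the factor $\mu_j$ and centre it at $(10j\e^\beta,0,\dots,0)$. These $M$ data have disjoint supports, contained in a ball of radius $O(M\e^\beta)=o(1)$ about the origin. Let $\Psi_k$ be their sum.

Proposition \ref{P2}, with $C_0=k$, applies in each of the $M$ cones. The time interval $\mu_j[1-2\rho_j,1-\rho_j]$ therefore contributes at least
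\[
\mu_j\,\e^\zeta\rho_j\,(\e^\zeta S_j)^{p-1}=\e^{(p+1)\zeta}
\]
to $\mathcal B_{1/k}$. These intervals are disjoint because $M\e^L\to0$. Hence $\mathcal B_{1/k}\ge\e^{-\zeta}$, a contradiction.

\textbf{Case 2: $p\le3$ (focusing along a line).}
Take $d=n-1$. Now the condition $\Upsilon<(n-1)/2$ says that $\kappa=n/2-1-q>0$. Fix $\vartheta=q/(\kappa(q-1))$ and take $\beta<(p-1)\vartheta/2$. Put
\[
\mu=\e^\beta,\qquad\rho=\e^L,\qquad L=(\beta+q+\vartheta)/\kappa .
\]
Then $S=\e^{-\vartheta}$ and $\rho S^{q-1}\le1$. So \eqref{par} holds for $\zeta<\min\{\beta,\vartheta/2,L,1/L\}$.

Write $x=(x',x_n)$. Fix $0<c_0\le\min\{\delta,t_0/5\}$ and let $c_1=(1-c_0^2)^{1/2}$. With $V$ from Proposition \ref{P1}(c), the function
\[
V^\sharp(t,x)=V(t-c_0x_n,\,c_1x')
\]
solves \eqref{mu} in $n$ dimensions, with $\mu'=c_1^2\mu$ in place of $\mu$. It is smooth and of size $O(\e)$ for $0\le t\le c_0$, $|x'|\le1+5\delta$, $|x_n|\le4$. Multiply its data by a cutoff supported in this set and equal to $1$ on $\{|x'|\le1+4\delta,\ |x_n|\le3\}$. Rescaling by the factor $\mu'$ gives $\Psi_k$.

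Let $U$ be the assumed solution in the rescaled variables. By local uniqueness, $U=V^\sharp$ for $t\le c_0$, $|x'|\le1+4\delta-t$, $|x_n|\le3-t$. Hence, for $0\le\xi\le1$, the solutions $U(t,x)$ and $U(t+c_0\xi,x',x_n+\xi)$ have the same data on $\{|x'|\le1+3\delta,\ |x_n|\le3/2\}$. They therefore agree in the domain of dependence of this set. Consequently
\[
\widetilde U(T,X):=U(T+c_0\xi,\,X/c_1,\,\xi),\qquad(T,X)\in K_\rho,\quad0<\xi<1/4,
\]
does not depend on $\xi$. It solves \eqref{mu} in $d$ dimensions in the sense of distributions, and it equals $V$ for small $T$.

For almost every $(T,t)$ with $T<t<T+c_0/4$, each component of $\widetilde U_T(T)$ is bounded by the $L^\infty$ norm of the same component of $U_t(t)$. Averaging in $t$, we obtain for almost every $T$
\begin{equation}\label{bd}
\mu\big(\|\widetilde v_T\|^{p-1}_{L^\infty(K(T))}+\|\widetilde u_T\|^{q-1}_{L^\infty(K(T))}\big)\le C_0:=\frac{4k}{c_0c_1^2}.
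\end{equation}
In particular, the source in the equation for $\widetilde U$ is bounded. By uniqueness for the linear equation, $\widetilde U$ has finite energy, so it is a strong solution in $K_\rho$ satisfying \eqref{bkm}.

Proposition \ref{P2} and \eqref{bd} now give $\e^{\beta-(p-1)(\vartheta-\zeta)}\le C_0$. The exponent is negative, a contradiction.
\end{proof}

\textbf{Proof of Theorem \ref{T2}.}
Let $E_k\subset\mathcal D(B)^4$ be the set of data that have a strong solution on $[0,1/k]$ with $\mathcal B_{1/k}\le k$. These sets increase with $k$, and their union consists of all data that have a local strong solution.

Each $E_k$ is closed. Indeed, if data in $E_k$ converge, the energy inequality and Gronwall's lemma show that the solutions converge in the energy space. The bound $\mathcal B_{1/k}\le k$ passes to the limit by Fatou's lemma. The nonlinear terms then converge in $L^1_tL^2_x$, so the limit is a strong solution.

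Each $E_k$ has empty interior. Data supported in the interior of $B$ are dense in $\mathcal D(B)^4$. Given such data $\Psi$, choose an interior point $x_0$ of $B$ outside their support. Then $\Psi+\Psi_j(\cdot-x_0)\to\Psi$ in $\mathcal D(B)^4$ as $j\to\infty$. By Proposition \ref{P3}, for large $j$ these data do not lie in $E_j$, which contains $E_k$.

So $\bigcup_kE_k$ is meagre, and its complement is dense by Baire's theorem. When $p=q$, the data $\Psi_j$ have equal components, and the same argument applies to \eqref{single}. \qed

\section{Final Remarks}\label{S4}

\begin{remark}
The curve $\Upsilon(p,q)=(n-1)/2$ itself is not covered by either theorem. The restriction on even integers cannot simply be dropped from Theorem \ref{T2}. If both $p$ and $q$ are even, the nonlinearity is a polynomial, Proposition \ref{A1} holds for all $\sigma$, and Section \ref{S2} gives global existence in every dimension. We have not determined the sharp range when only the smaller exponent is even.
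\end{remark}

\begin{remark}
Theorem \ref{T2} is a statement about the class of Definition \ref{def}. It does not exclude weak solutions with $\mathcal B_T=\infty$, for which we know no uniqueness theorem. Whether such solutions exist below the critical curve remains open.
\end{remark}

\appendix
\section{Some tools from Harmonic Analysis}

Estimates of the following type are due to Kateb \cite{Ka}; see also \cite{PT}. We include a short proof by local polynomial approximation, an approach that goes back to Oswald \cite{Os} for $p=1$.

\begin{proposition}[Fractional powers]\label{A1}
Let $p>1$ and $1/2<\sigma<p+1/2$. For real-valued $f\in H^\sigma(\R^n)\cap L^\infty(\R^n)$,
\[
\big\||f|^p\big\|_{H^\sigma}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^\sigma}.
\]
\end{proposition}

\begin{proof}
By Plancherel's theorem, $\|f\|_{H^\sigma}^2$ is equivalent to the sum over the coordinate directions of the integrals of the squared $H^\sigma(\R)$ norms on lines. So we may assume $n=1$, and also $\|f\|_{L^\infty}=1$.

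Fix an integer $k>p+1$. For a dyadic interval $I$, let $e_I(f)$ be the distance in $L^\infty(3I)$ from $f$ to the polynomials of degree less than $k$. Let $P_I$ attain this distance. We use the characterization \cite[Section 3.5.1]{Tr}
\[
\|f\|_{H^\sigma}^2\sim\|f\|_{L^2}^2+\sum_{|I|\le1}|I|^{1-2\sigma}e_I(f)^2,\qquad\tfrac12<\sigma<k .
\]
For a polynomial $P$ of degree less than $k$, let $c_j=|I|^j|P^{(j)}(x_I)|$, where $x_I$ is the centre of $I$. Let $m=\max_{j\ge0}c_j$ and
\[
\omega_I(P)=m^p\max_{1\le j<k}(c_j/m)^{k/j},\qquad\omega_I(0)=0.
\]
If $\delta_I$ is the distance from $x_I$ to the nearest complex zero of $P$, then
\[
\omega_I(P)\sim\|P\|^p_{L^\infty(I)}\min\{1,|I|/\delta_I\}^k .
\]
We need three properties of $\omega_I$.
\begin{itemize}
\item[(i)] $e_I(|P|^p)\lesssim\omega_I(P)$. This is trivial if $\delta_I\le4|I|$, and follows from Cauchy's estimates otherwise.
\item[(ii)] $\omega_I$ is Lipschitz on bounded sets of polynomials in the norm of $L^\infty(3I)$, uniformly in $I$. Indeed, it is homogeneous of degree $p>1$ and $k/j\ge1$.
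\item[(iii)] The dyadic intervals $J\subset I$ with $|J|=2^{-L}|I|$ satisfy $\sum_J\omega_J(P)^2\lesssim2^{-2pL}\omega_I(P)^2$.
\end{itemize}
To prove (iii), note that $\omega_J\sim2^{-kL}\omega_I$ if $\delta_I>2|I|$. Otherwise $\|P\|_{L^\infty(J)}\lesssim m(|J|+\delta_J)/|I|$, and so
\[
\omega_J\lesssim2^{-pL}(1+\delta_J/|J|)^{p-k}\omega_I .
\]
The squares of the factors $(1+\delta_J/|J|)^{p-k}$ have bounded sum because $P$ has fewer than $k$ zeros.

Now put
\[
A_l^2=\sum_{|I|=2^{-l}}|I|^{1-2\sigma}\omega_I(P_I)^2,\qquad B_l^2=\sum_{|I|=2^{-l}}|I|^{1-2\sigma}e_I(f)^2 .
\]
For $J\subset I$ we have $\|P_J-P_I\|_{L^\infty(3J)}\le2e_I(f)$. Hence (ii) and (iii) give
\[
A_{l+L}\le C2^{-L(p+1/2-\sigma)}A_l+C_LB_l .
\]
Fix $L$ so that the first coefficient is at most $1/2$. For $l<L$ we have $A_l\lesssim\|f\|_{H^\sigma}$, since $\omega_I(P_I)\lesssim\|f\|_{L^\infty(3I)}$. Therefore $\sum_lA_l^2\lesssim\|f\|_{H^\sigma}^2$. Finally, $e_I(|f|^p)\lesssim e_I(f)+\omega_I(P_I)$ by (i).
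\end{proof}

For $N\ge1$ define
\[
\|f\|_{\sigma,N}=\big\|\min\{1+|\xi|,N\}^\sigma\widehat f\,\big\|_{L^2}.
\]
Let $f_N$ be a smooth frequency cutoff of $f$ to $|\xi|\lesssim N$. Then
\begin{equation}\label{split}
\|f\|_{\sigma,N}\sim\|f_N\|_{H^\sigma}+N^\sigma\|f-f_N\|_{L^2},\qquad\|f_N\|_{L^\infty}\lesssim\|f\|_{L^\infty}.
\end{equation}
Also $\|f\|_{\sigma,N}\lesssim\min\{\|f\|_{H^\sigma},N^\sigma\|f\|_{L^2}\}$. Hence a linear operator bounded on $L^2$ and on $H^\sigma$ is bounded for $\|\cdot\|_{\sigma,N}$, uniformly in $N$.

\begin{proposition}[Powers with a smooth background]\label{A2}
Let $p$ and $\sigma$ be as above, and let $g$ range over a bounded subset of $\mathcal D(B)$. For $\e>0$ and $f\in L^2\cap L^\infty$, uniformly in $N$,
\[
\big\||\e g+f|^p\big\|_{\sigma,N}\lesssim\e^p+(\e+\|f\|_{L^\infty})^{p-1}\|f\|_{\sigma,N}.
\]
\end{proposition}

\begin{proof}
We first prove the estimate with $H^\sigma$ norms. Let $\mathfrak l$ be a line parallel to a coordinate axis, and put $a=\|f\|_{L^\infty(\mathfrak l)}$. If $\mathfrak l$ meets $B$, Proposition \ref{A1} bounds the $H^\sigma(\mathfrak l)$ norm of $|\e g+f|^p$ by
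\[
C(\e+a)^{p-1}\big(\e+\|f\|_{H^\sigma(\mathfrak l)}\big).
\]
By Young's inequality and the one-dimensional Sobolev embedding,
\[
\e a^{p-1}\lesssim\e^p+a^p\lesssim\e^p+\|f\|_{L^\infty}^{p-1}\|f\|_{H^\sigma(\mathfrak l)}.
\]
On lines that miss $B$, the term $\e^p$ does not occur. Squaring and integrating over all lines gives the estimate in $H^\sigma$.

Apply this estimate to $f_N$. The remainder satisfies
\[
\big\||\e g+f|^p-|\e g+f_N|^p\big\|_{L^2}\lesssim(\e+\|f\|_{L^\infty})^{p-1}\|f-f_N\|_{L^2}.
\]
The result now follows from \eqref{split}.
\end{proof}

\end{document}
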